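\documentclass[aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Optimal Position-Momentum Entanglement of Bright Optical Beams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two light beams are position-momentum entangled when their relative position and total momentum are jointly sharper than any separable state allows. We treat these observables without linearisation. For beams of $N$ photons, we find that the established scheme, which squeezes only the TEM$_{10}$ mode, saturates at a degree of inseparability of about $3/N$. Squeezing the first $M$ Hermite-Gauss modes in alternating quadratures lowers this to order $N^{-2+2/M}$. We prove that no bright state in any fixed set of $M$ transverse modes has a better exponent, and we find the optimal prefactor for Hermite-Gauss modes. Asymptotically, $\ln N/\ln\ln N$ of these modes are necessary and sufficient to reach the Heisenberg level $1/N^2$.
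\end{abstract}

\maketitle

\section{Introduction}

The state discussed by Einstein, Podolsky and Rosen (EPR) \cite{EPR} has a perfectly sharp relative position and total momentum, and it occupies infinitely many spatial modes. A real light source controls only a few. In this article we determine how closely two bright beams can approach the EPR state with a given number of transverse modes.

Position-momentum ($x$-$p$) entanglement has been observed for photon pairs \cite{howell}. Hsu, Bowen, Treps and Lam \cite{hsu} extended the idea to bright TEM$_{00}$ beams. In a linearised treatment they identified position and momentum with the quadratures of the TEM$_{10}$ mode. They showed that mixing two position squeezed beams gives a degree of inseparability $\mathcal I$ equal to the product of the two squeezed variances. Wagner {\it et al.} \cite{wagner} demonstrated this form of entanglement, and spatial quantum correlations have also been observed in bright twin beams \cite{boyer,kumar}. The linearised theory places no limit on $\mathcal I$, but it ceases to describe the beam position when the squeezing is strong.

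Exact centroid operators were studied by Vaughan {\it et al.} \cite{vaughan}. With infinitely many modes, states of $N$ photons are known whose centroid variance falls as $1/N^2$ \cite{glm,tsang}. Optimal probes for displacement sensing have been found under constraints on the modes or on the beam size \cite{qi,gessner,reichert,novak}. Those works make the variance of one generator large, and two modes already give Heisenberg scaling. Entanglement of the EPR type instead requires two variances to be small. For trapped atoms, the centre-of-mass variance is known to be sensitive to weakly occupied modes \cite{klaiman,cosme}. We know of no earlier determination of the best $x$-$p$ entanglement of bright beams in a finite number of modes.

Our main result concerns two beams of $N$ photons, each confined to the first $M\geq2$ Hermite-Gauss modes. For fixed $M$ and large $N$, the minimum over all quantum states is
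\begin{equation}\label{main}
\mathcal I_{\min}=\big(\kappa_M^2+o(1)\big)\,N^{-2+2/M},
\end{equation}
where
\begin{equation}\label{kappa}
\kappa_M=\frac{\epsilon_{M-1}}{4}\left(\frac{4M}{(M-1)!}\right)^{1/M}
\end{equation}
and $\epsilon_m$ is the lowest eigenvalue of $-\nabla^2+r^{2m}$ in the plane. No other fixed choice of $M$ modes improves the exponent. We also obtain bounds valid for all $N\geq2$ and $M\geq2$,
\begin{equation}\label{uniform}
2^{-13}\,\frac{N^{1/M}}{M}\leq N\sqrt{\mathcal I_{\min}}\leq 50\,\frac{N^{1/M}}{M},
\end{equation}
in which the numerical constants have not been optimised.

We begin with the exact observables and a scheme that reaches the exponent of Eq.~(\ref{main}) with squeezed light and one beam-splitter. We then derive lower bounds for all states. Finally, we construct states that attain them.

\section{Position-Momentum Entanglement Beyond Linearisation}

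\subsection{Definitions}

As in Ref.~\cite{hsu}, we consider one transverse axis of a paraxial beam with waist $w_0$. For one photon we use the dimensionless variables $q=\sqrt2\,x/w_0$ and $k=w_0p/\sqrt2$, with $[q,k]=i$. The operator $\ell=(q+ik)/\sqrt2$ acts on the TEM$_{j0}$ mode $u_j$ as $\ell u_j=\sqrt j\,u_{j-1}$. Throughout, $m=M-1$.

Let $\hat X=\sum_iq_i$ and $\hat P=\sum_ik_i$ be the sums over the photons of a beam in the measurement window. If $\hat a_j$ annihilates a photon in $u_j$, then
\begin{equation}\label{L}
\hat L\equiv\frac{\hat X+i\hat P}{\sqrt2}=\sum_{j\geq1}\sqrt j\,\hat a_{j-1}^\dagger\hat a_j .
\end{equation}
For a mean photon number $N$, the position and momentum of the beam are
\begin{equation}\label{xp}
\hat x=\frac{w_0}{\sqrt2N}\hat X,\qquad \hat p=\frac{\sqrt2}{w_0N}\hat P .
\end{equation}
Here $\hat x$ is the quasi-intensive centroid of Ref.~\cite{vaughan}. The operators of Ref.~\cite{hsu} are recovered by keeping only the term $j=1$ in Eq.~(\ref{L}) and replacing $\hat a_0$ by $\sqrt N$.

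\subsection{Commutation Relation}

The exact commutator is $[\hat X,\hat P]=i\hat N$. For two beams $A$ and $B$ with $\langle\hat N_A+\hat N_B\rangle=2N$, we define
\begin{equation}
\hat U=\hat X_A-\hat X_B,\qquad \hat V=\hat P_A+\hat P_B .
\end{equation}
In a product state, the uncertainty relation for each beam gives $s\Delta^2U+s^{-1}\Delta^2V\geq2N$ for every $s>0$. Variances are concave in the state, so this holds for all separable states. Hence the beams are entangled whenever
\begin{equation}\label{I}
\mathcal I\equiv\frac{\Delta^2U\,\Delta^2V}{N^2}<1 .
\end{equation}
This is the standard product criterion \cite{duan,giovannetti}. Up to a mirror reflection of one beam, its linearised form is the one used in Ref.~\cite{hsu}.

We call a family of states {\it bright} if $N\to\infty$ and the total photon number, divided by $2N$, tends to one in probability.

\subsection{Entanglement Scheme}

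We prepare two identical input beams, each with a real coherent amplitude $\beta$ in $u_0$. In each beam the mode $u_j$ is squeezed with parameter $r_j\geq0$, for $j=0,\dots,m$. Odd modes are amplitude squeezed and even modes are phase squeezed. Higher modes are empty, so $r_j=0$ for $j\geq M$. The modes $u_0$, $u_1$ and $u_2$ have each been squeezed in the laboratory \cite{lassen}.

The inputs are mixed on a 50:50 beam-splitter with a relative phase of $\pi/2$. We remove the carrier phases $\pm\pi/4$ of the outputs and reflect output $B$, which multiplies its mode $j$ by $(-1)^j$. The output operators are then
\begin{align}
\hat a_j&=\beta\delta_{j0}+\tilde a_j\cosh r_j+\tilde b_j^\dagger\sinh r_j,\nonumber\\
\hat b_j&=\beta\delta_{j0}+\tilde b_j\cosh r_j+\tilde a_j^\dagger\sinh r_j,
\end{align}
where the modes $\tilde a_j,\tilde b_j$ are in the vacuum $|0\rangle$. Each beam carries $N=\beta^2+\sum_j\sinh^2r_j$ photons on average.

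Both EPR variables are contained in the operator
\begin{equation}\label{Z}
\hat Z=\frac{\hat U+i\hat V}{\sqrt2}=\hat L_A-\hat L_B^\dagger .
\end{equation}
Substituting the output operators gives
\begin{align}
\hat Z|0\rangle={}&-\beta e^{-r_1}\tilde b_1^\dagger|0\rangle\nonumber\\
&-\sum_{j=1}^M\sqrt j\,\sinh(r_{j-1}-r_j)\,\tilde a_{j-1}^\dagger\tilde b_j^\dagger|0\rangle .
\end{align}
The vector $-\hat Z^\dagger|0\rangle$ is the same with $\tilde a$ and $\tilde b$ exchanged. The two vectors are orthogonal to each other and to $|0\rangle$. Therefore, without approximation,
\begin{equation}\label{gauss}
\Delta^2U=\Delta^2V=\beta^2e^{-2r_1}+\sum_{j=1}^Mj\sinh^2(r_{j-1}-r_j).
\end{equation}

\subsection{Inseparability Criterion}

The first term of Eq.~(\ref{gauss}) is the linearised result. The remaining noise depends only on the {\it differences} of squeezing between neighbouring modes.

The symmetric form of the scheme of Ref.~\cite{hsu} has $r_1=r$ and all other $r_j=0$. Its variances are $\beta^2e^{-2r}+3\sinh^2r$, with a minimum asymptotic to $\sqrt{3N}$. That scheme therefore saturates at
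\begin{equation}
\mathcal I\simeq3/N .
\end{equation}
A similar competition limits an interferometer fed with squeezed vacuum \cite{caves}.

The excess noise is reduced if the squeezing falls to zero in several steps. We set $\mu=(M!\,N/4^m)^{1/M}$ and choose
\begin{equation}\label{ladder}
r_0=r_1,\qquad e^{2(r_{j-1}-r_j)}=\frac{4\mu}{j}\quad(2\leq j\leq M).
\end{equation}
Then $e^{2r_1}=N/\mu$. For large $N$ the steps are positive, and the squeezing uses only $O(N^{1-1/M})$ photons. The variance of the total photon number is $2\beta^2e^{2r_0}+\sum_j\sinh^22r_j=o(N^2)$. The outputs are thus bright, with almost all of their power in the TEM$_{00}$ carrier.

Since $\sinh^2r\leq e^{2r}/4$ for $r\geq0$, each of the $M$ non-zero terms of Eq.~(\ref{gauss}) is at most $\mu$. We obtain
\begin{equation}\label{gaussI}
\mathcal I\leq M^2\left(\frac{M!}{4^{M-1}}\right)^{2/M}N^{-2+2/M}.
\end{equation}
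For $M=2$ this is $2/N$, which equals the optimum in Eq.~(\ref{main}) because $\epsilon_1=2$. Squeezing the TEM$_{20}$ mode as well gives $\mathcal I\leq4.7\,N^{-4/3}$.

\subsection{Detection Scheme}

The observables $\hat X$ and $\hat P$ are the first moments of the photon counts in the near and far field. An array detector measures them with no local oscillator. A TEM$_{10}$ homodyne detector measures a single quadrature instead. Our limits do not apply to that quadrature, which represents the beam position only in the linear regime.

If each photon is detected with probability $\eta$, then $\Delta^2U$ becomes $\eta^2\Delta^2U+\eta(1-\eta)\langle\sum_iq_i^2\rangle$, where the sum covers both beams. The same holds for $V$ with $k$ in place of $q$. For the states of Eq.~(\ref{ladder}), $\sqrt{\mathcal I}$ therefore becomes $\eta\sqrt{\mathcal I}+(1-\eta)(1+o(1))$. Passing the two-mode limit requires $1-\eta\lesssim N^{-1/2}$, so the gain is most accessible at moderate photon numbers.

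\section{Ultimate limit for $M$ transverse modes}

We now allow any state in which the transverse wavefunction of every photon lies in an $M$-dimensional space $W$, with projector $\Pi$ and $\Pi^\perp=1-\Pi$. Time, polarisation and the second transverse axis are unrestricted, so continuous wave beams are included.

Both $\hat U$ and $\hat V$ conserve the photon number of each beam. Their variances are at least the averages of the variances in the sectors of fixed $(N_A,N_B)$. By the Cauchy-Schwarz inequality, the same is true of $\Delta U\Delta V$. We therefore prove the lower bounds in one sector, writing $N=(N_A+N_B)/2$ and labelling the beams so that $N_A\geq N$. The asymptotic bounds then hold for every bright family.

\subsection{Arbitrary Mode Shapes}

A state with small $\Delta U$ hardly changes under a small tilt $e^{it\hat U}$. A tilt can nevertheless be detected, because it moves photons out of $W$. We quantify this with a measurement that rules out one value of $t$, in the spirit of state exclusion \cite{cfs}.

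Let $\psi$ be a purification of the state, and let $\psi_t=e^{it(\hat U-\langle\hat U\rangle)}\psi$. In $\psi_t$, every photon of beam $A$ lies in the range of $\Pi_t=e^{itq}\Pi e^{-itq}$. For $T>0$ we define
\begin{equation}
\lambda=\inf_{f,I}\frac1T\int_I\langle f|\Pi_\tau^\perp|f\rangle\,d\tau ,
\end{equation}
where $f$ runs over the unit vectors of $W$, and $I$ over the intervals of length $T$ that contain zero. With $H=T^{-1}\int_0^T\Pi_\tau^\perp d\tau$, we define positive operators $E_\tau$ on beam $A$ by
\begin{equation}
E_\tau^2=\sum_{i=1}^{N_A}(1-H)^{\otimes(i-1)}\otimes\Pi_\tau^\perp\otimes1^{\otimes(N_A-i)} .
\end{equation}
The average of $E_\tau^2$ over $\tau\in[0,T]$ telescopes to $1-(1-H)^{\otimes N_A}$. This operator is at most one. Its expectation in $\psi_t$ is at least $1-(1-\lambda)^{N_A}$ for every $t\in[0,T]$.

The function $t\mapsto E_\tau\psi_t$ vanishes at $t=\tau$. Wirtinger's inequality on each side of this point gives
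\begin{equation}
\int_0^T\|E_\tau\psi_t\|^2dt\leq\frac{4T^2}{\pi^2}\int_0^T\|E_\tau\partial_t\psi_t\|^2dt .
\end{equation}
We average over $\tau$ and use $\|\partial_t\psi_t\|=\Delta U$ to obtain
\begin{equation}\label{excl}
\Delta^2U\geq\frac{\pi^2}{4T^2}\left(1-e^{-\lambda N}\right).
\end{equation}

To bound $\lambda$, let $T\leq1$ and $\delta=T/(M+1)$. Since $W$ has dimension $M$, for each $\tau$ and $f$ there is a unit vector $(c_0,\dots,c_M)$ such that $\Pi\sum_jc_je^{-i(\tau+j\delta)q}f=0$. The Cauchy-Schwarz inequality then gives
\begin{equation}\label{dim}
\Big\|\sum_{j=0}^Mc_je^{-ij\delta q}f\Big\|^2\leq\sum_{j=0}^M\langle f|\Pi^\perp_{\tau+j\delta}|f\rangle .
\end{equation}
We rewrite $\sum_jc_je^{-ij\delta q}=\sum_jc_j'\xi^j$, with $\xi=(e^{-i\delta q}-1)/\delta$. The vector $(c_j'/\delta^j)$ is a fixed invertible linear image of $(c_j)$, so $|c'|$ is at least a constant times $\delta^M$.

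Choose a bounded interval of $q$ on which no non-zero element of $W$ vanishes almost everywhere. This is possible because $W$ is finite-dimensional. The norm of $\sum_jc_j'\xi^jf$ on that interval is continuous in $(\delta,c',f)$, including at $\delta=0$, where $\xi=-iq$. It is positive for non-zero $c'$ and $f$, since the multiplier has isolated zeros. By compactness it is at least a constant times $|c'|$, for $0\leq\delta\leq1$ and $\|f\|=1$.

Integrating Eq.~(\ref{dim}) over the first subinterval of $I$ of length $\delta$ shows that $\lambda$ is at least a constant times $T^{2M}$. We take $T=N^{-1/2M}$ in Eq.~(\ref{excl}), and repeat the argument with $k$ in place of $q$. The result is
\begin{equation}\label{any}
\Delta^2U\geq C_WN^{1/M},\qquad\Delta^2V\geq C_WN^{1/M},
\end{equation}
where $C_W>0$ depends only on $W$. Only the brighter beam was used, so the two beams may have different mode sets. Thus no fixed choice of $M$ modes improves the exponent in Eq.~(\ref{gaussI}).

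\subsection{TEM$_{j0}$ Basis}

From here on, $W$ is spanned by $u_0,\dots,u_m$. A displacement and tilt of one photon is described by $D(\alpha)=e^{-|\alpha|^2/2}e^{\alpha\ell^\dagger}e^{-\bar\alpha\ell}$. To a vector $z=\sum_{j=0}^nz_ju_j$ we associate the polynomial
\begin{equation}
F^{(n)}_z(\alpha)=\langle u_n|e^{-\alpha\ell^\dagger}|z\rangle=\sum_{j=0}^n\sqrt{\frac{n!}{j!}}\frac{(-\alpha)^{n-j}}{(n-j)!}z_j .
\end{equation}
For each $z$ and $R>0$, there is a monic polynomial $G$ of degree $n$ such that
\begin{equation}\label{poly}
|F_z^{(n)}(\alpha)|^2\geq\frac{e^{-4R^2}|z|^2}{n!}|G(\alpha)|^2\quad\text{for }|\alpha|\leq R .
\end{equation}

To prove this, suppose first that $z_0\neq0$, and write $F^{(n)}_z=c\prod_i(\alpha-\rho_i)$. If $|\rho_i|>2R$, then $|\alpha-\rho_i|\geq|\alpha||\rho_i|/2R$ on the disc. We form $G$ by replacing all such roots by zero. Then $|F^{(n)}_z|\geq K|G|$ on the disc, where $K=|c|\prod_i\max(1,|\rho_i|/2R)$ is a rescaled Mahler measure \cite{mahler}. By Vieta's formulas, the coefficient of $\alpha^{n-j}$ has modulus at most $\binom nj(2R)^jK$. Hence $|z_j|^2\leq n!K^2(4R^2)^j/j!$, and summing over $j$ gives Eq.~(\ref{poly}). The case $z_0=0$ follows by taking a limit, since the roots of $G$ stay in a compact disc.

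We can now make Eq.~(\ref{excl}) explicit. The vector $y=e^{-\bar\alpha\ell}u_M$ is orthogonal to $D(\alpha)W$, because $e^{-\bar\alpha\ell}$ preserves $W$. It satisfies $\langle y|f\rangle=F_f^{(M)}(\alpha)$ and
\begin{equation}
\|y\|^2=\sum_{j=0}^M\binom Mj\frac{|\alpha|^{2j}}{j!}\leq e^{2|\alpha|\sqrt M}.
\end{equation}
For $\alpha=i\tau/\sqrt2$ we therefore have $\langle f|\Pi_\tau^\perp|f\rangle\geq e^{-2|\alpha|\sqrt M}|F_f^{(M)}(\alpha)|^2$.

As $\tau$ runs over $I$, $\alpha$ runs over a segment of length $R=T/\sqrt2$ that contains the origin. The mean of $\ln|\alpha-\rho|$ over this segment is smallest when $\rho$ is the midpoint, where it equals $\ln(R/2e)$. Jensen's inequality and Eq.~(\ref{poly}) give
\begin{equation}
\lambda\geq\frac{e^{-4R^2-2R\sqrt M}}{M!}\left(\frac R{2e}\right)^{2M}.
\end{equation}
For $R=\theta\sqrt M$ with $\theta\leq1/4$, this is at least $(\theta/8)^{2M}$, since $M!\leq M^M$ and $4e^{11/4}<64$.

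If $N^{1/M}\geq2^{10}$, we take $\theta=8N^{-1/2M}$. Then $\lambda N\geq1$ and $T^2=128MN^{-1/M}$, so Eq.~(\ref{excl}) gives $\Delta^2U\geq N^{1/M}/(100M)$. Otherwise we use the momentum $k_1$ of a single photon in beam $A$. It obeys $[\hat U,k_1]=i$ and $\langle k_1^2\rangle\leq\langle q_1^2+k_1^2\rangle\leq2M$, so $\Delta^2U\geq1/(8M)$. In both cases $\Delta^2U\geq2^{-13}N^{1/M}/M$. The Fourier transform preserves $W$, so the same holds for $\hat V$. This is the lower bound in Eq.~(\ref{uniform}).

\subsection{Sharp Lower Bound}

We now fix $M$ and write $C$ for constants that depend only on $M$. The prefactor $\kappa_M$ is obtained by using coherent states, as in Ref.~\cite{lieb}, to reduce the problem to a Schr\"odinger operator in the plane.

Let $t=(t_1,t_2)$ and $\alpha=(it_1-t_2)/\sqrt2$. For $s,g>0$, a monic polynomial $G$ of degree $m$, and a real Lipschitz function $f$ of compact support,
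\begin{align}
\int\Big[s(\partial_1f)^2&+s^{-1}(\partial_2f)^2+g|G(\alpha)|^2f^2\Big]d^2t\nonumber\\
&\geq\epsilon_m\left(\frac g{2^m}\right)^{1/M}\int f^2d^2t .\label{plane}
\end{align}
This follows from P\'olya's theorem \cite{polya}, which states that the set $\{\alpha:|G(\alpha)|\leq r^m\}$ has area at most $\pi r^2$. We first remove $s$ by an area-preserving rescaling of $t$. We then replace $|f|$ by its symmetric decreasing rearrangement $f^*$, which keeps the norm and does not increase the gradient term \cite{liebloss}. The integral of $f^2$ over any set is at most that of $f^{*2}$ over the centred disc of the same area. Applied to the sublevel sets of $|G|$, this shows that the potential term is at least $\int g(|t|^2/2)^mf^{*2}$. A dilation gives Eq.~(\ref{plane}). The inequality also holds with $G(\bar\alpha)$, and by linearity for convex combinations of such potentials.

We next represent the optical state by a function. The density matrix $\varrho$ of the coordinates $q_i$ commutes with permutations within each beam. Its purification $\psi=\sqrt\varrho$ is therefore a bosonic state in which each photon has an extra label with $M$ values. Let $\sigma=1,\dots,2M$ denote the beam and this label together. A multimode coherent state $|z\rangle$ is specified by $2M$ vectors $z_\sigma\in W$, with components $z_{j\sigma}$. We set
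\begin{equation}
\Psi(z)=\pi^{-M^2}\langle z|\psi\rangle,\qquad\phi=|\Psi| .
\end{equation}
The function $\phi$ has unit $L^2$ norm. It is Lipschitz, and it and its gradient have Gaussian decay, which justifies the differentiations below.

Let $\nu_\sigma$ be the mean photon number in the top mode $u_m$ with index $\sigma$, and let $\nu=\sum_\sigma\nu_\sigma$. Let $\hat U_0,\hat V_0$ be obtained from $\hat U,\hat V$ by replacing $q,k$ with $\Pi q\Pi,\Pi k\Pi$. The remaining parts of $\hat U\psi$ and $\hat V\psi$ contain one photon in $u_M$, so
\begin{equation}\label{split}
\Delta^2U=\Delta^2U_0+\frac{M\nu}2,\quad\Delta^2V=\Delta^2V_0+\frac{M\nu}2 .
\end{equation}
The same splitting occurs in mode parameter estimation \cite{gessner}. Here its two parts will supply the kinetic and potential terms of Eq.~(\ref{plane}).

With $S=\Pi\ell^\dagger\Pi$, the truncated displacement
\begin{equation}
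\Theta(\alpha)=\Pi D(\alpha)\Pi=e^{-|\alpha|^2/2}e^{\alpha S}e^{-\bar\alpha S^\dagger}
\end{equation}
is invertible on $W$. Put $\alpha_\sigma=\alpha$ for beam $A$ and $\alpha_\sigma=\bar\alpha$ for beam $B$, and let $\Theta_t=\bigoplus_\sigma\Theta(\alpha_\sigma)$. For $|\alpha|\leq R\leq1$ we consider the normalised functions
\begin{equation}
\phi_t(z)=|\det\Theta_t|^{-1}\phi(\Theta_t^{-1}z),
\end{equation}
where $\det$ is the complex determinant. We need three estimates on $\phi_t$.

The first concerns the potential. On $W$ we have $\langle u_m|e^{-\alpha S}\Theta(\alpha)=e^{-|\alpha|^2/2}\langle u_m|$. Since $\int|z_{m\sigma}|^2\phi^2dz=\nu_\sigma+1$, a change of variables gives
\begin{equation}\label{pot}
\int\phi_t^2\sum_\sigma|F^{(m)}_{z_\sigma}(\alpha_\sigma)|^2dz\leq\nu+2M .
\end{equation}

The second concerns the intensity. There are $2N$ photons in $2M^2$ modes, so under $\phi^2$ the variable $|z|^2$ has a gamma distribution, and the mean of $|z|^{-2}$ is $1/(2N+2M^2-1)$. Jensen's inequality and $|\Theta_tz|\geq(1-CR)|z|$ give
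\begin{equation}\label{int}
\int\phi_t^2|z|^{2/M}dz\geq(1-CR)(2N)^{1/M}.
\end{equation}

The third concerns the derivatives with respect to $t$. The same change of variables shows that
\begin{equation}
\|\partial_j\phi_t\|=\|Y\cdot\nabla\phi+\tfrac12(\nabla\cdot Y)\phi\|,
\end{equation}
where $Y(z)=\Theta_t^{-1}(\partial_j\Theta_t)z$ is regarded as a real vector field. On $W$ we have $S=\ell^\dagger-\sqrt M|u_M\rangle\langle u_m|$. Together with $e^{\bar\alpha\ell}\ell^\dagger e^{-\bar\alpha\ell}=\ell^\dagger+\bar\alpha$, this gives
\begin{align}
\Theta^{-1}d\Theta={}&(S\,d\alpha-S^\dagger d\bar\alpha)+\tfrac12(\bar\alpha\,d\alpha-\alpha\,d\bar\alpha)\nonumber\\
&-|v\rangle\langle u_m|\,d\alpha ,\label{flow}
\end{align}
where $v=\sqrt M(e^{\bar\alpha\ell}-1)u_M$ lies in $W$ and $|v|\leq CR$.

The first term of Eq.~(\ref{flow}) is the divergence-free flow generated by $\hat U_0$ in the direction $t_1$, and by $\hat V_0$ in the direction $t_2$. In the direction $t_1$ it obeys $|Y\cdot\nabla\phi|\leq\pi^{-M^2}|\langle z|(\hat U_0-\langle\hat U_0\rangle)|\psi\rangle|$, because the mean value changes only the phase of $\Psi$. It therefore contributes at most $\Delta U_0$ to the norm, and likewise at most $\Delta V_0$ in the direction $t_2$. The second term rotates the overall phase of each beam. It contributes nothing, since the photon numbers are fixed.

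The third term is a sum of $2M$ fields of the form $Y=z_{m\sigma}w$, each acting on one $z_\sigma$, with $|w|\leq CR$. To estimate them, we drop the index $\sigma$ and introduce the Landau-level operators $a_j=\partial_{\bar z_j}+z_j/2$ and $d_j=\partial_{z_j}+\bar z_j/2$. These are independent annihilation operators with $z_j=a_j+d_j^\dagger$ and $d_j\Psi=0$, and $a_j$ represents photon annihilation. Since $\partial_{\bar z_j}|\Psi|^2=-\bar\Psi d_j^\dagger\Psi$, we find
\begin{align}
\|Y\cdot\nabla\phi\|^2&\leq\Big\|(a_m+d_m^\dagger)\sum_j\bar w_jd_j^\dagger\Psi\Big\|^2\nonumber\\
&=|w|^2(\nu_\sigma+1)+|w_m|^2 .
\end{align}
Also $|\nabla\cdot Y|\leq2|w|$. Collecting the three terms,
\begin{align}
\|\partial_1\phi_t\|&\leq\Delta U_0+CR\sqrt{\nu+1},\nonumber\\
\|\partial_2\phi_t\|&\leq\Delta V_0+CR\sqrt{\nu+1}.\label{kin}
\end{align}

We can now combine the estimates. We may assume that $\Delta U\Delta V\leq\kappa_MN^{1/M}$, as otherwise there is nothing to prove. By Eqs.~(\ref{any}) and (\ref{split}), the quantities $\Delta^2U$, $\Delta^2V$ and $\nu$ are then at most $CN^{1/M}$. The ratio $s=\Delta V/\Delta U$ and its inverse are at most $C$.

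Choose a smooth real function $\chi(t)$ supported in $|\alpha|\leq R$, with $\int\chi^2=1$ and $\int|\nabla\chi|^2\leq C/R^2$. For $f(t,z)=\chi(t)\phi_t(z)$ define
\begin{align}
\mathcal E=\iint\Big[&s(\partial_1f)^2+s^{-1}(\partial_2f)^2\nonumber\\
&+M\sum_\sigma|F^{(m)}_{z_\sigma}(\alpha_\sigma)|^2f^2\Big]d^2t\,dz .
\end{align}
Integrate first over $z$. The cross terms between $\partial_j\chi$ and $\partial_j\phi_t$ vanish, because $\|\phi_t\|=1$ for all $t$. Eq.~(\ref{split}) and $s+s^{-1}\geq2$ imply $s\Delta^2U_0+s^{-1}\Delta^2V_0+M\nu\leq2\Delta U\Delta V$. With Eqs.~(\ref{pot}) and (\ref{kin}) we obtain
\begin{equation}
\mathcal E\leq2\Delta U\Delta V+C\left(RN^{1/M}+R^{-2}\right).
\end{equation}

Now integrate first over $t$. By Eq.~(\ref{poly}), the potential at fixed $z$ is at least $g=Me^{-4R^2}|z|^2/m!$ times a convex combination of functions $|G_\sigma(\alpha_\sigma)|^2$, with each $G_\sigma$ monic of degree $m$. Eqs.~(\ref{plane}) and (\ref{int}) give
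\begin{align}
\mathcal E&\geq(1-CR)\,\epsilon_m\left(\frac{2MN}{2^mm!}\right)^{1/M}\nonumber\\
&=2(1-CR)\,\kappa_MN^{1/M}.
\end{align}
The choice $R=N^{-1/3M}$ yields, for every state in the sector,
\begin{equation}\label{sharp}
\Delta U\Delta V\geq\kappa_MN^{1/M}\left(1-CN^{-1/3M}\right).
\end{equation}

\subsection{Optimal States}

It remains to attain the bounds. Let each beam contain exactly $N\geq2$ photons, and let $v_J$ be the coefficient of $\alpha^J$ in $\big(\sum_{j=0}^m\alpha^ju_j/\sqrt{j!}\big)^{\otimes N}$. This vector has total mode order $J$. Its squared norm $h_J$ is the coefficient of $y^J$ in $\big(\sum_{j=0}^my^j/j!\big)^N$. With $|J\rangle=v_J/\sqrt{h_J}$ and real coefficients $\gamma_J$, we consider
\begin{equation}\label{opt}
\psi=\sum_J\gamma_J|J\rangle_A|J\rangle_B,\qquad\sum_J\gamma_J^2=1 .
\end{equation}

Let $\nu_J$ be the mean number of photons in $u_m$ in the state $|J\rangle$. Differentiating the generating function of $h_J$ gives
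\begin{equation}\label{rec}
(J+1)h_{J+1}=(N-\nu_J)h_J .
\end{equation}
Differentiating that of $v_J$ gives $\Pi^{\otimes N}\hat L^\dagger v_J=(J+1)v_{J+1}$. It follows that
\begin{align}
\omega_J&\equiv\langle J+1|\hat L^\dagger|J\rangle^2=(J+1)(N-\nu_J),\nonumber\\
\|\hat L^\dagger|J\rangle\|^2&=\|\hat L|J\rangle\|^2+N=\omega_J+M\nu_J .
\end{align}

The operator $\hat Z$ of Eq.~(\ref{Z}) commutes with $\hat Z^\dagger$ when $N_A=N_B$. It lowers the difference of the total orders of the two beams by one, so $\langle\hat Z\rangle=\langle\hat Z^2\rangle=0$. Hence both variances equal
\begin{equation}
\|\hat Z\psi\|^2=\sum_J\big[(2\omega_J+2M\nu_J-N)\gamma_J^2-2\omega_J\gamma_J\gamma_{J+1}\big].
\end{equation}
Summation by parts turns this into
\begin{align}
\Delta U\Delta V=\sum_J\Big[&\omega_J(\gamma_{J+1}-\gamma_J)^2+2M\nu_J\gamma_J^2\nonumber\\
&+(J+1)\nu_J(\gamma_{J+1}^2-\gamma_J^2)\Big].\label{exact}
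\end{align}

To estimate $\nu_J$, let $p_j$ be the probability that a given photon of $|J\rangle$ is in $u_j$, so that $\nu_J=Np_m$. For $m\leq J\leq m(N-1)/2$ and $j<m$, Eq.~(\ref{rec}) applied to the other $N-1$ photons gives
\begin{equation}
\frac{p_{j+1}}{p_j}=\frac{J-j}{(j+1)(N-1-\nu')},
\end{equation}
where $\nu'$ is their top-mode population at total order $J-j-1$. Thus $0\leq\nu'\leq J/m$. The mean order of one photon is $J/N$, so $1-J/N\leq p_0\leq1$. Multiplying the ratios gives
\begin{equation}\label{nu}
\frac{1-J/N}{N^{m-1}}\binom Jm\leq\nu_J\leq\frac{N\binom Jm}{(N-1-J/m)^m}.
\end{equation}
This also holds for $J<m$, where $\nu_J=0$.

For fixed $M$, take $\gamma_J\propto f(J/J_0)$, where $f$ is smooth with compact support in $[0,\infty)$ and $J_0=N\big(m!/(4MN)\big)^{1/M}$. As $N\to\infty$ we have $J_0\to\infty$ and $J_0/N\to0$. By Eq.~(\ref{nu}), $4MJ_0\nu_J/N-(J/J_0)^m$ tends to zero uniformly for bounded $J/J_0$. Eq.~(\ref{exact}) is then a Riemann sum, and
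\begin{equation}
\frac{4J_0}N\Delta U\Delta V\to\frac{\int_0^\infty(4yf'^2+y^mf^2)\,dy}{\int_0^\infty f^2dy},
\end{equation}
where we used $\int y^M(f^2)'dy=-M\int y^mf^2dy$. With $y=r^2$, the limit is the Rayleigh quotient of $-\nabla^2+r^{2m}$ for the radial function $f(r^2)$. The ground state is radial, so the infimum over $f$ is $\epsilon_m$. Since $\epsilon_mN/(4J_0)=\kappa_MN^{1/M}$, this matches Eq.~(\ref{sharp}) and proves Eq.~(\ref{main}).

For arbitrary $M$, take $J_1=\lceil MN^{1-1/M}/32\rceil$ and $\gamma_J\propto\max(J_1-J,0)$. The last term of Eq.~(\ref{exact}) is not positive. The first sums to at most $3N/(2J_1+1)\leq48N^{1/M}/M$. For $J<J_1$ we have $J\leq m(N-1)/2$ and $N-1-J/m\geq N/4$, so Eq.~(\ref{nu}) gives
\begin{equation}
2M\nu_J\leq\frac{2M^2(M/8)^m}{m!}\,\frac{N^{1/M}}M\leq\frac{2N^{1/M}}M .
\end{equation}
The last step holds because the prefactor equals $2$ at $M=2$, and is multiplied by $(1+1/M)^{M+2}/8<1$ when $M$ increases by one. Adding the terms gives the upper bound in Eq.~(\ref{uniform}).

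Eq.~(\ref{uniform}) fixes the number of modes needed to reach $\mathcal I\leq1/N^2$. At this level the uncertainty product of the sums over all $2N$ photons is no larger than that of one uncorrelated TEM$_{00}$ pair. The condition $N^{1/M}\leq M/50$ is sufficient, and $N^{1/M}\leq2^{13}M$ is necessary. The least such number of modes is therefore
\begin{equation}
M=\big(1+o(1)\big)\frac{\ln N}{\ln\ln N}.
\end{equation}

\section{Conclusion}

We have determined the strongest $x$-$p$ correlations, as measured by $\mathcal I$, that two bright beams can carry in $M$ transverse modes. Squeezing the TEM$_{10}$ mode alone stops at $\mathcal I\simeq3/N$. A ladder of squeezed modes on the same beam-splitter reaches order $N^{-2+2/M}$, and no bright state in any fixed set of $M$ modes has a better exponent. For Hermite-Gauss modes the optimal prefactor is set by the ground state of a planar anharmonic oscillator.

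For $M=2$ the squeezed-light scheme also attains this prefactor. For $M\geq3$ we have attained it only with the fixed-number states of Eq.~(\ref{opt}), whose preparation remains open. The proofs use only the canonical commutator and the Hermite-Gauss ladder, so they apply equally to the arrival time and frequency of narrow-band pulses in $M$ temporal modes.

\end{document}
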